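\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\ol}{\overline}
\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Weak Zariski decompositions: a short proof]{From weak Zariski decompositions to log terminal models: a short proof}
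\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Han and Li that the weak Zariski decomposition conjecture and the minimal model conjecture are equivalent for NQC generalized polarized pairs, with real coefficients and over a base.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\mathbb C$, and all varieties are quasi-projective.

The minimal model conjecture predicts that a pseudo-effective adjoint divisor becomes nef after a suitable birational contraction. When this happens, a pullback of the divisor is the sum of a nef divisor and an effective one. Birkar called such a sum a weak Zariski decomposition. He proved that it gives back a minimal model, granted the minimal model program (MMP) in lower dimensions \cite{BirWZD}.

Birkar and Hu asked whether weak Zariski decompositions alone are enough, and outlined a strategy \cite[\S6]{BH14}. Han and Li \cite{HL} answered the question for the generalized polarized pairs (g-pairs) of \cite{BZ16}, by comparing the next two statements. The terminology is recalled in Section \ref{sec:prelim}.

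\begin{conjecture}[Minimal models for g-pairs]\label{conj:mm}
Every pseudo-effective $\Qq$-factorial NQC g-dlt pair $(X/Z,B+M)$ has a g-log terminal model.
\end{conjecture}

\begin{conjecture}[Weak Zariski decompositions for g-pairs]\label{conj:wzd}
Every pseudo-effective $\Qq$-factorial NQC g-dlt pair $(X/Z,B+M)$ has a birational NQC weak Zariski decomposition.
\end{conjecture}

Our purpose is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.5]{HL}}]\label{thm:main}
Conjectures \ref{conj:mm} and \ref{conj:wzd} are equivalent. More precisely, for each $d$, one holds in dimensions $\le d$ if and only if the other does.
\end{theorem}

We also recover their termination theorem \cite[Theorem 1.7]{HL}, in the form for a single pair noted in \cite[\S2]{LT22}.

\begin{theorem}\label{thm:scaling}
Suppose that Conjecture \ref{conj:wzd} holds in dimensions $<d$. If a $\Qq$-factorial NQC g-dlt pair of dimension $d$ has a birational NQC weak Zariski decomposition, then every g-MMP on it with scaling of an ample divisor ends with a g-log terminal model.
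\end{theorem}

Here is the idea, with $D=K_X+B+M$. The induction is carried by a weak substitute for a minimal model, which we call a \emph{nef model}. It may have any singularities and may extract any divisors. Its role is to provide a largest nef b-divisor $\bP$ below $D$. The key point is Proposition \ref{prop:stable}: if $D$ has a nef model, then a birational contraction that makes a small adjoint perturbation of $D$ nef, without increasing it, turns $D$ into $\bP$. The proof uses the negativity lemma and one MMP on a fixed resolution, which need not terminate.

The contraction in this proposition need not come from an MMP. So the proposition applies directly to the maps that a sequence of flips induces on a g-lc center, and this gives special termination. Special termination in turn produces a nef model when the effective part of the decomposition lies in $\lf B\rf$. In general we choose a decomposition whose effective part has the fewest components, and put these components into the reduced boundary. One convex combination shows that a nef model of the enlarged pair is already a nef model of $D$.

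Several parts of the proof in \cite{HL} thus disappear. We use no g-dlt modifications, no MMP for very exceptional divisors, no lifting of flips and no difficulty function. Proposition \ref{prop:stable} replaces the six-step proof of \cite[Theorem 4.1]{HL} together with its preparatory proposition, and the induction on the number of components needs no case analysis. The results we quote are the negativity lemma, basic facts on klt pairs, their MMP with big boundary, the bound on lengths of extremal rays, and divisorial adjunction for g-pairs. All of these are also inputs of \cite{HL}. No result of \cite{HL} is assumed.

\begin{remark}
Much of the outline is inherited. Minimizing the number of components goes back to \cite{BirWZD}, and scaling by the nef part of a decomposition to \cite{BH14,HL}. Proposition \ref{prop:boundary} is a condensed form of Step 2 in the proof of \cite[Theorem 5.4]{HL}. MMPs that are trivial for a positive part appear in \cite{BH14}; see also \cite{Hu25}. That a minimal model forces termination with scaling is due to Birkar \cite[Theorem 1.9]{BirFlips}. Treating the transforms of a boundary component as models of one fixed variety is an idea of \cite{BCHM}. Steps 1 and 2 of Theorem \ref{thm:special} are Shokurov's discrepancy argument; see \cite{Fuj07}, and \cite[Lemma 4.1]{HH26} for the form used here. The lemmas of Section \ref{sec:mmp} are known, and we include their proofs. What we add is Proposition \ref{prop:stable} with its direct proof, its use on g-lc centers, and the short proof of Theorem \ref{thm:nefmodel}.
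\end{remark}

\begin{remark}
Hacon and Moraga \cite{HM20} treat rational coefficients by means of the ACC for thresholds, assuming termination of flips in lower dimensions. Refinements that build on Theorem \ref{thm:main} are given in \cite{LT22,TX}. The recent preprint \cite{OAI} obtains minimal models unconditionally for projective g-lc pairs with rational data. It rests on a long local analysis of klt singularities, and it reaches g-pairs through \cite{TX}, so it does not give a shorter route to Theorem \ref{thm:main}. We do not use these works.
\end{remark}

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:mmp} contains the facts on the MMP that we need. Proposition \ref{prop:stable} and special termination are proved in Section \ref{sec:special}, and the two theorems in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Birational models are normal and projective over a base $Z$. Positivity, equivalence of divisors and MMPs are always relative to $Z$. Passing to the Stein factorization of the map to $Z$ affects none of our statements. Divisors have real coefficients, and canonical divisors on birational models are chosen compatibly.

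\subsection{B-divisors and nef $\Qq$-Cartier combinations}

An $\Rr$-Cartier divisor is \emph{NQC} if it is numerically equivalent to a nonnegative real combination of nef Cartier divisors. Ample divisors are NQC.

By a \emph{b-divisor} we mean an $\Rr$-Cartier divisor $G$ on some birational model $Y$ of $X$, identified with its pullbacks. We denote it by $\ol G$ and say that it \emph{descends} to $Y$. It is nef, or NQC, if $G$ can be chosen so. A b-divisor $\bR$ has a multiplicity along every prime divisor over $X$, and inequalities refer to these multiplicities. The \emph{trace} $\bR_{Y'}$ on a model $Y'$ is the Weil divisor on $Y'$ with the same multiplicities.

A birational map $X\dashrightarrow Y$ is a \emph{birational contraction} if every prime divisor on $Y$ is also a divisor on $X$. We then write $G_Y$ for the pushforward of a divisor $G$ on $X$.

We use the negativity lemma \cite[Lemma 3.39]{KM98}, \cite[Lemma 3.6.2]{BCHM} in the following form.

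\begin{lemma}[Negativity]\label{lem:neg}
Let $\bR$ be a nef b-divisor and $G$ an $\Rr$-Cartier divisor on a model $Y$. If $\bR_Y\le G$, then $\bR\le\ol G$.
\end{lemma}

Indeed, on a high model $\ol G-\bR$ is anti-nef over $Y$ and has effective pushforward. Note also that, by quasi-projectivity, every Weil divisor is bounded above by a Cartier divisor.

\subsection{Generalized polarized pairs}\label{sub:pairs}

A \emph{g-pair} $(X/Z,B+M)$ is given by a divisor $B\ge0$ and a nef b-divisor $\bM$ with trace $M=\bM_X$, such that the \emph{adjoint divisor} $D=K_X+B+M$ is $\Rr$-Cartier. It is \emph{NQC} if $\bM$ is, and \emph{pseudo-effective} if $D$ is. Log resolutions $f\colon W\to X$ are taken high enough that $\bM$ descends to $W$, to an NQC divisor in the NQC case. The \emph{crepant boundary} $B_W$ and the \emph{g-log discrepancies} are defined by
\[
K_W+B_W+\bM_W=f^*D,\qquad a(E,X,B+M)=1-\mult_EB_W.
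\]
The g-pair is \emph{g-lc} if all these numbers are $\ge0$, and \emph{g-klt} if they are $>0$. A \emph{g-lc center} of a g-lc pair is the center of a divisor $E$ with $a(E,X,B+M)=0$. There are finitely many such centers. A g-lc pair is \emph{g-dlt} if $(X,B)$ is log smooth on an open set that meets each g-lc center in a stratum of $\lf B\rf$.

Suppose that the g-pair is g-lc, and let $\Gamma$ be the sum of $f^{-1}_*B$ and the reduced exceptional divisor. Then $(W,\Gamma+\bM_W)$ is $\Qq$-factorial and g-dlt, and its adjoint divisor $L$ satisfies
\begin{equation}\label{eq:smooth}
L\ge f^*D,\qquad f_*L=D.
\end{equation}

If $X$ is $\Qq$-factorial, numerically trivial b-divisors descend to $X$ by Lemma \ref{lem:neg}. For an NQC g-pair on such an $X$ we may therefore assume that $\bM=\sum\mu_j\bM_j$, with $\mu_j\ge0$ and $\bM_j$ nef and Cartier on $W$. This changes neither the discrepancies nor the class of $D$.

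\subsection{Adjunction}\label{sub:adj}

We recall \cite[Definition 4.7, Remark 4.8, Proposition 4.9]{BZ16}. Let $(X,B+M)$ be g-lc with $\bM=\sum\mu_j\bM_j$ as above. Let $S$ be the normalization of a component of $\lf B\rf$, with transform $S_W$ on $W$. Then $(B_W-S_W)|_{S_W}$ and $\bM_W|_{S_W}$ are the crepant boundary and the nef part of an NQC g-lc pair $(S,B_S+M_S)$, whose adjoint divisor is $\Rr$-linearly equivalent to $D|_S$. If the $\mu_j$ and the coefficients of $B$ lie in a set $\Lambda$ satisfying the descending chain condition (DCC), then the coefficients of $B_S$ lie in a DCC set depending only on $\Lambda$ and $\dim X$.

Two properties follow from this construction. Every g-lc center of $S$ maps onto a g-lc center of $X$, since it comes from a stratum of the coefficient-one part of $B_W$. Also $B_S\ge(B-S)|_S$ wherever $X$ and the component are smooth, since $\bM\le\ol M$ there.

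Now let $T$ be a g-lc center that is generically a stratum of $\lf B\rf$ in the log smooth locus, as is always the case for a g-dlt pair. By the second property we can apply adjunction successively along the components of $\lf B\rf$ through $T$, normalizing each time. We obtain an NQC g-lc pair on the normalization of $T$. The statements about the adjoint divisor, the DCC and the g-lc centers hold for this pair too.

\subsection{Models and weak Zariski decompositions}

\begin{definition}
Let $(X/Z,B+M)$ be a g-lc pair with adjoint divisor $D$.
\begin{enumerate}
\item A \emph{g-log terminal model} is a birational contraction $X\dashrightarrow Y$ such that $(Y,B_Y+\bM_Y)$ is $\Qq$-factorial and g-dlt, $D_Y$ is nef, and each contracted prime divisor has larger g-log discrepancy on $Y$ than on $X$.
\item A \emph{birational NQC weak Zariski decomposition} is a relation $f^*D\equiv Q+N$ on a model $f\colon W\to X$, with $Q$ NQC and $N\ge0$.
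\item A \emph{nef model} of $D$ is a birational model $Y$ such that the trace $(\ol D)_Y$ is an NQC divisor and the b-divisor $\bP$ that it defines satisfies $\bP\le\ol D$. We call $\bP$ the \emph{positive part} of $D$.
\end{enumerate}
\end{definition}

In (2) we may replace $Q$ by $f^*D-N$. So a decomposition exists if and only if there is an NQC b-divisor $\bQ\le\ol D$. By Lemma \ref{lem:neg}, it is enough to have $\bQ_X\le D$. In (3), the same lemma applied on $Y$ gives
\begin{equation}\label{eq:max}
\bQ\le\bP\quad\text{for every nef b-divisor }\bQ\le\ol D.
\end{equation}

\section{MMP for generalized polarized pairs}\label{sec:mmp}

\subsection{Running the g-MMP}

Let $(X/Z,B+M)$ be g-lc, with $X$ $\Qq$-factorial and klt. This covers $\Qq$-factorial g-dlt pairs: for them $a(E,X,0)\ge a(E,X,B+M)\ge0$, and the last number vanishes only if the center of $E$ meets the smooth locus. As observed in \cite[\S4]{BZ16}, for every ample divisor $A$ we have
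\begin{equation}\label{eq:klt}
D+A\sim_\Rr K_X+\Delta,\qquad (X,\Delta)\text{ klt},\quad\Delta\text{ big}.
\end{equation}
Indeed, for small $\eta>0$ the g-pair $(X,(1-\eta)B+(1-\eta)M)$ is g-klt and $A'=A+\eta(B+M)$ is ample. On a log resolution, write the nef and big divisor $(1-\eta)\bM_W+f^*A'$ as a general ample divisor plus a very small effective one, up to $\Rr$-linear equivalence. Add both to the crepant boundary and push forward.

For a $\Qq$-factorial g-dlt pair, \eqref{eq:klt} with $A$ small reduces the MMP on $D$, or \emph{g-MMP}, to the klt theory of \cite{KM98,BCHM}. We use the following standard facts.

\begin{itemize}
\item[(M1)] Every $D$-negative extremal ray can be contracted. If the contraction is birational, as it is when $D$ is pseudo-effective, it gives a divisorial contraction or a flip $X\dashrightarrow X^+$, with $X^+$ $\Qq$-factorial. A Cartier divisor that is trivial on the ray is the pullback of a Cartier divisor under the contraction.

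\item[(M2)] Let $\Sigma\subset X$ be the exceptional locus of such a step, and let $D^+=D_{X^+}$. The step is an isomorphism on $X\setminus\Sigma$. The b-divisor $\Phi=\ol D-\ol{D^+}$, which records the increase of the g-log discrepancies, is effective. Its support on a common resolution is the whole preimage of $\Sigma$ (see \cite[Lemmas 3.38 and 3.39]{KM98}). Hence the g-lc centers of $X^+$ are the transforms of the g-lc centers of $X$ not contained in $\Sigma$, and the new g-pair is g-dlt. If $G-cD$ is trivial on the ray, then $\ol G-\ol{G_{X^+}}=c\Phi$.

\item[(M3)] If $D$ is pseudo-effective, we can run a g-MMP with scaling of any ample divisor $A$. On the $i$-th model, $t_i$ is the least $t\ge0$ for which $D_i+tA_i$ is nef, and the ray contracted is $(D_i+t_iA_i)$-trivial. Either the program ends with $D_i$ nef, or $t_i\to0$. For if $\lim t_i>\delta>0$, it is an MMP with scaling for the klt pair given by \eqref{eq:klt} for $D+\delta A$, and it terminates by \cite[Corollary 1.4.2]{BCHM}.
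\end{itemize}

\subsection{Length of extremal rays and its consequences}

In this subsection $(X/Z,B+M)$ is an NQC g-lc pair of dimension $d$, with $X$ $\Qq$-factorial and klt. A curve is \emph{extremal} if it spans an extremal ray and has least degree among the curves in that ray. By \eqref{eq:klt} and the cone theorem, $D$ is nef if it is nonnegative on all extremal curves. The next argument is attributed to Chen Jiang in \cite{HL}.

\begin{lemma}\label{lem:length}
Every extremal curve $C$ satisfies $D\cdot C\ge-2d$.
\end{lemma}

\begin{proof}
Suppose that $D\cdot C<0$, and let $A$ be ample and $\delta>0$ small. A negative extremal ray of a klt pair $(X,\Delta)$ contains a curve on which $K_X+\Delta$ has degree $\ge-2d$; see \cite{Kaw91} and \cite[Theorem 3.8.1]{BCHM}. By \eqref{eq:klt} and the minimality of $C$, we get $(D+\delta A)\cdot C\ge-2d$. Let $\delta\to0$.
\end{proof}

The following lemma is all that we need from Shokurov's polytopes \cite{Sho09,Bir11}.

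\begin{lemma}\label{lem:nqc}
If $D$ is nef, then it is NQC.
\end{lemma}

\begin{proof}
Let $x$ be the vector formed by the coefficients of $B$ and the $\mu_j$ of \S\ref{sub:pairs}. As this vector varies, being a g-lc pair is a finite system of rational affine inequalities, read off on one log resolution. So the smallest rational affine space $V$ containing $x$ contains a full-dimensional rational simplex of g-lc pairs with $x$ in its interior. The vertices give $\Qq$-Cartier adjoint divisors $D_k$ with $D=\sum a_kD_k$, where $a_k>0$ and $\sum a_k=1$. By the minimality of $V$, the $a_k$ are linearly independent over $\Qq$.

For extremal curves $C$, the numbers $D_k\cdot C$ are $\ge-2d$ and have bounded denominators. So $D\cdot C$ takes finitely many values in $[0,1]$, and there is $\alpha>0$ such that $D\cdot C\ge\alpha$ or $D\cdot C=0$. In the second case all $D_k\cdot C$ vanish. For $\eta=\alpha/(\alpha+2d)$, the adjoint divisors $(1-\eta)D+\eta D_k$ are therefore nonnegative on extremal curves, hence nef. Thus all points of $V$ near $x$ give nef divisors, and $x$ is a convex combination of rational ones.
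\end{proof}

\begin{lemma}[cf.\ \cite{BH14,BZ16}]\label{lem:trivial}
Suppose that the g-pair is g-dlt, and let $P$ be an NQC divisor on $X$. For $\beta\gg0$, every step of any MMP on $D+\beta P$ is $P$-trivial and $D$-negative.
\end{lemma}

\begin{proof}
Write $P\equiv\sum r_jP_j$ with $r_j>0$ and $P_j$ nef and Cartier, and take $\beta$ with $\beta r_j>2d$ for all $j$. If $C$ is extremal and $(D+\beta P)\cdot C<0$, then $\beta P\cdot C<2d$ by Lemma \ref{lem:length}, so all $P_j\cdot C=0$. By (M1) the $P_j$ stay nef and Cartier on the next model, and the argument repeats.
\end{proof}

\subsection{G-MMP with scaling of an NQC b-divisor}

\begin{definition}\label{def:scaled}
Let $X=X_0\dashrightarrow X_1\dashrightarrow\cdots$ be an infinite g-MMP of a $\Qq$-factorial NQC g-dlt pair $(X/Z,B+M)$. Let $\bH$ be an NQC b-divisor, with trace $H_i$ on $X_i$. We say that the g-MMP is \emph{scaled to zero by $\bH$} if there are positive numbers $t_0\ge t_1\ge\cdots$ tending to $0$ such that
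\begin{enumerate}
\item the g-pair on $X$ with boundary $B$ and nef part $\bM+t_0\bH$ is g-lc, and
\item $D_i+t_iH_i$ is nef, and is trivial on the ray contracted on $X_i$.
\end{enumerate}
\end{definition}

An infinite program as in (M3) is scaled to zero by $\ol A$. In general, let $\Sigma_i$ and $\Phi_i$ be given by (M2) for the $i$-th step. Then for every real $t$,
\begin{equation}\label{eq:sum}
\ol{D_0+tH_0}-\ol{D_j+tH_j}=\sum_{i<j}\Bigl(1-\frac t{t_i}\Bigr)\Phi_i .
\end{equation}
This is effective for $t=t_j$. In particular (1) holds on $X_j$ with $t_j$ in place of $t_0$, so every tail of the program is again scaled to zero by $\bH$.

\section{Special termination for g-MMP with scaling}\label{sec:special}

We begin with the key statement. Neither $X$ nor $Y$ is assumed to be $\Qq$-factorial in it.

\begin{proposition}\label{prop:stable}
Let $D$ and $D+H$ be the adjoint divisors of two pseudo-effective NQC g-lc pairs on $X$. Suppose that $D$ has a nef model, with positive part $\bP$. Then there is $\epsilon>0$ with the following property. Let $0<t<\epsilon$, and let $X\dashrightarrow Y$ be a birational contraction such that $D_Y$ and $H_Y$ are $\Rr$-Cartier and
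\[
\bR\coloneqq\ol{D_Y+tH_Y}\ \text{ is nef},\qquad\bR\le\ol{D+tH}.
\]
Then $\ol{D_Y}=\bP$. In particular, $D_Y$ is nef.
\end{proposition}

\begin{proof}
Step 1. We choose $\epsilon$. Let $Y_0$ be a nef model of $D$. Let $f\colon W\to X$ be a log resolution of both g-pairs that dominates $Y_0$, and put $P=\bP_W$. For $0\le t\le1$, the divisor $D+tH$ is the adjoint divisor of a convex combination of the two g-pairs. The construction \eqref{eq:smooth} attaches to it a g-dlt adjoint divisor $L_t$ on $W$, which is affine in $t$. Since $L_0\ge f^*D\ge P$, we can write
\[
L_t=P+F+tH',\qquad F\ge0 .
\]
Fix a Cartier divisor $G\ge(\ol H)_{Y_0}$ on $Y_0$. Fix $s\in(0,1]$ so small that $F/s+H'\ge(\ol G)_W$ along every component of $F$. Let $\beta>0$ be given by Lemma \ref{lem:trivial} for $L_s$ and $P$, and set
\[
\epsilon=\frac s{1+\beta},\qquad J=\frac{L_s+\beta P}{1+\beta}=P+\epsilon\Bigl(\frac Fs+H'\Bigr).
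\]
Then $J$ is pseudo-effective. Moreover $f_*J\le D+\epsilon H$, because $f_*P\le D$.

Step 2. Let $t$, $Y$ and $\bR$ be as in the statement, and put $u=t/\epsilon\in(0,1)$. We have $\bR_{Y_0}\le\bP_{Y_0}+tG$, so $\bR\le\bP+t\ol G$ by Lemma \ref{lem:neg}. We also have $\bR_W\le L_t$. Use the first bound along the components of $F$, and the second along all other prime divisors of $W$. This gives
\begin{equation}\label{eq:key}
\bR_W\le P+t\Bigl(\frac Fs+H'\Bigr)=(1-u)P+uJ .
\end{equation}

Step 3. The divisor $(1+\beta)J$ is the adjoint divisor of a g-dlt pair on $W$. Run an MMP on $J$ with scaling of an ample divisor $A\ge0$. By (M3), for each $\delta>0$ it reaches a model $W'$ on which $J+\delta A$ becomes nef, by $(J+\delta A)$-negative steps. Thus
\[
\bJ_\delta\coloneqq\ol{J_{W'}+\delta A_{W'}}\ \text{ is nef},\qquad\bJ_\delta\le\ol{J+\delta A}.
\]
The steps are $P$-trivial by the choice of $\beta$, so $\bP$ descends to $W'$. Push \eqref{eq:key} forward to $W'$ and apply Lemma \ref{lem:neg} there. We get
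\[
\bR\le(1-u)\bP+u\bJ_\delta .
\]
Fix a Cartier divisor $G'\ge A_Y$ on $Y$. Every prime divisor on $Y$ is a divisor on $X$, so $(\bJ_\delta)_Y\le D_Y+\epsilon H_Y+\delta G'$. By Lemma \ref{lem:neg},
\[
\bJ_\delta\le\ol{D_Y}+\epsilon\ol{H_Y}+\delta\ol{G'} .
\]
Combine the last two displays and let $\delta\to0$:
\[
\ol{D_Y}+t\ol{H_Y}\le(1-u)\bP+u\ol{D_Y}+t\ol{H_Y}.
\]
Hence $\ol{D_Y}\le\bP$. The opposite inequality follows from $\bP_Y\le D_Y$ and Lemma \ref{lem:neg}.
\end{proof}

Our induction hypothesis is the following statement.
\begin{quote}
$(*_d)$\quad The adjoint divisor of every pseudo-effective NQC g-lc pair of dimension $<d$ has a nef model.
\end{quote}

\begin{theorem}\label{thm:special}
Assume $(*_d)$. Consider a g-MMP in dimension $d$ that is scaled to zero by $\bH$. Then $\Sigma_i$ is disjoint from $\lf B_i\rf$ for $i\gg0$.
\end{theorem}

\begin{proof}
Step 1. We restrict the program to a g-lc center. There are finitely many g-lc centers, so by (M2) we may pass to a tail and assume that no $\Sigma_i$ contains one. Suppose that the theorem fails. The components of $\lf B_i\rf$ are g-lc centers, so we can choose a g-lc center of least dimension whose transforms meet $\Sigma_i$ for infinitely many $i$. It is not a point. After passing to a tail again, each $\Sigma_i$ misses all g-lc centers of smaller dimension.

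Let $T_i$ be the normalization of the transform of this center on $X_i$. Adjunction (\S\ref{sub:adj}), along corresponding components of $\lf B_i\rf$, gives NQC g-lc pairs $(T_i,B_{T_i}+M_{T_i})$. They have the same nef b-divisor, and the coefficients of all the $B_{T_i}$ lie in one DCC set. Write $D_{T_i}$ for their adjoint divisors and $a_i(E)$ for their g-log discrepancies.

On a common log resolution the crepant boundaries of $X_i$ and $X_{i+1}$ differ by $\Phi_i$, and adjunction restricts crepant boundaries. So $\phi_i\coloneqq\ol{D_{T_i}}-\ol{D_{T_{i+1}}}$ is the restriction of $\Phi_i$. By (M2), every prime divisor $E$ over $T_0$ satisfies
\[
a_{i+1}(E)-a_i(E)=\mult_E\phi_i\ge0,
\]
with strict inequality exactly when the center of $E$ on $T_i$ maps into $\Sigma_i$. In particular, $\phi_i\ne0$ for infinitely many $i$.

Step 2. We show that $\phi_i$ has trace zero on $T_{i+1}$ for $i\gg0$. Let $E$ be a prime divisor on $T_{i+1}$ with $\mult_E\phi_i>0$. Then
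\[
a_0(E)\le a_i(E)<a_{i+1}(E)=1-\mult_EB_{T_{i+1}}\le1 .
\]
The g-lc centers of $T_0$ map onto g-lc centers of $X_0$ of dimension $<\dim T_0$, and all steps are isomorphisms near those. So the center of $E$ on $T_0$ meets the g-klt locus. Only finitely many divisors with $a_0(E)<1$ have this property: apply \cite[Proposition 2.36]{KM98} to the crepant boundary on a log resolution of that locus. Each of these divisors occurs for only finitely many $i$, because along those indices $\mult_EB_{T_{i+1}}$ decreases strictly in a DCC set. This proves the claim.

Pass to a tail once more. Then $T_{i+1}\dashrightarrow T_i$ is an isomorphism at the generic point of every prime divisor of $T_{i+1}$. So each $T_0\dashrightarrow T_j$ is a birational contraction, and $\phi_i$ has trace zero on $T_j$ for all $i<j$.

Step 3. Rescale $\bH$ so that $t_0=1$. Adjunction for the g-lc pair with nef part $\bM+\bH$ gives a second NQC g-lc pair on $T_0$. Write its adjoint divisor as $D_{T_0}+H_{T_0}$, so that $H_{T_0}\sim_\Rr H_0|_{T_0}$. Restricting \eqref{eq:sum}, we find $\Rr$-Cartier divisors $H_{T_j}\sim_\Rr H_j|_{T_j}$ such that, for all $t$,
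\[
\ol{D_{T_0}+tH_{T_0}}-\ol{D_{T_j}+tH_{T_j}}=\sum_{i<j}\Bigl(1-\frac t{t_i}\Bigr)\phi_i .
\]
By Step 2, $D_{T_j}$ and $H_{T_j}$ are the pushforwards of $D_{T_0}$ and $H_{T_0}$. For $t=t_j$ the right side is effective and $D_{T_j}+t_jH_{T_j}$ is nef. Hence every $D_{T_0}+t_jH_{T_0}$ is pseudo-effective, and so is the limit $D_{T_0}$.

By $(*_d)$, the divisor $D_{T_0}$ has a nef model. By Proposition \ref{prop:stable}, $\ol{D_{T_j}}$ equals its positive part for all $j\gg0$. So $\phi_j=0$ for $j\gg0$, which contradicts Step 1.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We first dispose of the easy implication.

\begin{proposition}\label{prop:easy}
An NQC g-lc pair with a g-log terminal model has a birational NQC weak Zariski decomposition.
\end{proposition}

\begin{proof}
Let $Y$ be the model. The b-divisor $\bQ=\ol{D_Y}$ is NQC by Lemma \ref{lem:nqc}. The condition on discrepancies gives $\bQ_X\le D$, hence $\bQ\le\ol D$.
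\end{proof}

For the converse, we start with a decomposition whose effective part lies in the reduced boundary.

\begin{proposition}\label{prop:boundary}
Assume $(*_d)$. Let $(X/Z,B+M)$ be a $\Qq$-factorial NQC g-dlt pair of dimension $d$. Suppose that $D=Q+N$, where $Q$ is NQC, $N\ge0$ and $\Supp N\subseteq\lf B\rf$. Then $D$ has a nef model.
\end{proposition}

\begin{proof}
We keep the same letters for the pushforwards of divisors. For $0\le s\le1$ put
\[
D(s)=Q+sN=sD+(1-s)Q .
\]
For $s>0$, the divisor $D(s)/s$ is the adjoint divisor of the pseudo-effective NQC g-dlt pair with boundary $B$ and nef part $\bM+(1/s-1)\ol Q$. Call this the $s$-pair. Since $D(s')=D(s)+(s'-s)N$, we have:
\begin{quote}
$(\dagger)$\quad A $D$-negative step that is $D(s)$-trivial for some $s<1$ is $N$-negative. So it is $D(s')$-negative for all $s'>s$, and its exceptional locus lies in $\lf B\rf$.
\end{quote}

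We construct numbers $0=s_0<s_1<\cdots\le1$ and models $X=X^0,X^1,\dots$ with two properties. First, $D(s_k)$ is NQC on $X^k$. Second, $X^k\dashrightarrow X^{k+1}$ is a finite sequence of $D$-negative and $D(s_k)$-trivial steps.

Suppose that $X^k$ has been constructed and $s_k<1$. By $(\dagger)$ and (M2), the $s$-pair is g-dlt on $X^k$ for all $s\in(s_k,1]$. Also $D(s)$ is a positive multiple of
\[
D+\frac{1-s}{s-s_k}\,D(s_k).
\]
Take $s$ close to $s_k$, and run a g-MMP for the $s$-pair on $X^k$ with scaling of an ample divisor. By Lemma \ref{lem:trivial}, its steps are $D$-negative and $D(s_k)$-trivial. By $(\dagger)$ their exceptional loci lie in $\lf B\rf$, so the program is finite by (M3) and Theorem \ref{thm:special}. Let $X^{k+1}$ be its last model, and let $s_{k+1}\in[s,1]$ be the largest number for which $D(s_{k+1})$ is nef on $X^{k+1}$. The $s_{k+1}$-pair is g-dlt there by $(\dagger)$, so $D(s_{k+1})$ is NQC by Lemma \ref{lem:nqc}.

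If $s_k=1$ for some $k$, then $X^k$ is a nef model of $D$. Otherwise the $s_k$ increase strictly to a limit $\sigma\le1$. For $k\ge1$ the map $X^k\dashrightarrow X^{k+1}$ contains at least one step, by the maximality of $s_k$. So these maps form an infinite g-MMP for the $\sigma$-pair on $X^1$. Throughout $X^k\dashrightarrow X^{k+1}$, the divisor
\[
\frac{D(\sigma)}\sigma+\Bigl(\frac1{s_k}-\frac1\sigma\Bigr)Q=\frac{D(s_k)}{s_k}
\]
is nef and is trivial on the contracted rays. The $s_1$-pair is g-lc on $X^1$, so this g-MMP is scaled to zero by the b-divisor $\ol Q$ defined on $X$. By $(\dagger)$, this contradicts Theorem \ref{thm:special}.
\end{proof}

\begin{theorem}\label{thm:nefmodel}
Assume $(*_d)$. If an NQC g-lc pair $(X/Z,B+M)$ of dimension $d$ has a birational NQC weak Zariski decomposition, then $D$ has a nef model.
\end{theorem}

\begin{proof}
Among the NQC b-divisors $\bQ$ with $N\coloneqq D-\bQ_X\ge0$, choose one for which $N$ has the fewest components. Let $f\colon W\to X$ be a log resolution of $(X,\Supp(B+N))$ on which $\bM$ and $\bQ$ descend to NQC divisors. Let $\Gamma$ be the boundary on $W$ that has coefficient $1$ along the exceptional divisors and along the components of $f^{-1}_*N$, and agrees with $f^{-1}_*B$ elsewhere. Then
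\[
D'\coloneqq K_W+\Gamma+\bM_W\ \ge\ f^*D\ \ge\ \bQ_W,
\]
with equality along every prime divisor that is neither exceptional nor a component of $f^{-1}_*N$. So $D'-\bQ_W$ is supported in $\lf\Gamma\rf$. By Proposition \ref{prop:boundary}, $D'$ has a nef model $Y$. Let $\bP$ be its positive part.

By \eqref{eq:max} we have $\bQ\le\bP\le\ol{D'}$, so $D-\bP_X$ is supported in $\Supp N$. Suppose that it has a negative coefficient. Let $\tau\in(0,1)$ be the largest number such that
\[
(1-\tau)N+\tau(D-\bP_X)=D-\bigl((1-\tau)\bQ+\tau\bP\bigr)_X
\]
is effective. This divisor has fewer components than $N$, and $(1-\tau)\bQ+\tau\bP$ is NQC. This contradicts the choice of $\bQ$.

Hence $\bP_X\le D$, and $\bP\le\ol D\le\ol{D'}$ by Lemma \ref{lem:neg}. The two outer terms have the same trace on $Y$, so $Y$ is a nef model of $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scaling}]
We prove $(*_n)$ for $n\le d$ by induction. The statement $(*_1)$ is trivial. Assume $(*_n)$ with $n<d$, and consider a pseudo-effective NQC g-lc pair of dimension $n$. Conjecture \ref{conj:wzd} applies to the adjoint divisor $L$ of \eqref{eq:smooth}, and gives an NQC b-divisor $\bQ\le\ol L$. Then $\bQ_X\le D$, so $D$ has a nef model by Theorem \ref{thm:nefmodel}. This proves $(*_{n+1})$.

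Now let $(X/Z,B+M)$ be the pair in the theorem. Its adjoint divisor $D$ is pseudo-effective, and has a nef model by $(*_d)$ and Theorem \ref{thm:nefmodel}. Suppose that a g-MMP with scaling of an ample divisor $A$ is infinite. Then $t_j\to0$ by (M3). The divisor $D+A$ is the adjoint divisor of the NQC g-lc pair with nef part $\bM+\ol A$. By \eqref{eq:sum}, Proposition \ref{prop:stable} applies with $H=A$, $Y=X_j$ and $t=t_j$ for $j\gg0$. It shows that $D_j$ is nef, a contradiction.

So the program ends with a nef adjoint divisor. By (M1) and (M2), its last model is a g-log terminal model.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In dimensions $\le d$, Proposition \ref{prop:easy} shows that Conjecture \ref{conj:mm} implies Conjecture \ref{conj:wzd}. The converse follows from Theorem \ref{thm:scaling}, since a g-MMP with scaling of an ample divisor can be run by (M3).
\end{proof}

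\end{document}
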